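\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\swapnumbers
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{fact}[tm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}
\swapnumbers
\theoremstyle{remark}
\newtheorem{clm}{Claim}

\newcommand{\om}{\omega}
\newcommand{\es}{\mathbb{E}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\her}{\mathcal{H}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Tt}{\mathcal{T}}
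\newcommand{\Ss}{\mathcal{S}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\sub}{\subseteq}

\title{Strong cardinals and bedrocks in $L[\es]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a tame mouse modelling $\ZFC$ which has a strong cardinal, and let
$\kappa$ be the least one. We show that the mantle of $M$ is a ground of $M$,
and that it equals $\HOD^{M[G]}$, where $G$ is generic for
$\Coll(\om,{<\kappa})$. This extends a theorem of Sargsyan and Schindler from
the minimal mouse with a strong cardinal above a Woodin cardinal to all tame
mice with a strong cardinal.

We then show that a tame mouse which models $\ZFC$ and has a proper ground has
a bedrock if and only if it has a strong cardinal.
\end{abstract}

\section{Introduction}

Let $M$ be a mouse modelling $\ZFC$. A \emph{ground} of $M$ is an inner model
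of $\ZFC$ over which the universe of $M$ is set generic. The \emph{mantle} is
the intersection of the grounds, a \emph{bedrock} is a minimal ground, and the
\emph{Ground Axiom} says that there is no proper ground. Usuba \cite{ddg}
proved that the grounds are downward directed and that the mantle is invariant
under set forcing. So there is a bedrock exactly when the mantle is a ground.
Fuchs, Hamkins and Reitz \cite{geology} asked under which circumstances this
happens. We study two forms of their question:
\begin{enumerate}[label=--]
\item If $M$ has a strong cardinal, must $M$ have a bedrock?
\item Which mice have a bedrock, and what is it?
\end{enumerate}

In an arbitrary model of $\ZFC$, an extendible cardinal gives a bedrock
\cite{extendible}. For mice, the known examples suggest a much lower threshold.
Fuchs and Schindler \cite{imtg} showed, under some technical hypotheses, that a
tame proper class mouse with a Woodin cardinal and no strong cardinal has no
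bedrock. Sargsyan and Schindler \cite{vm1} then found that $M_{\mathrm{sw}}$,
the minimal proper class mouse with a strong cardinal above a Woodin cardinal,
does have one. Their analysis was extended to the minimal mice with two, and
with $\om$, alternating Woodin and strong cardinals in \cite{vm2} and
\cite{vmom}, subject to a form of $*$-translation which those papers leave to
separate work. Each of these analyses concerns particular minimal models, and
proceeds by building a strategy mouse from direct limit systems tailored to
them. We answer both questions for all tame mice.

\begin{tm}\label{tm:main}
Let $M$ be a tame mouse modelling $\ZFC$ which has a strong cardinal, and let
$\kappa$ be the least one. Let $G\sub\Coll(\om,{<\kappa})$ be $M$-generic. Then:
\begin{enumerate}
\item $\HOD^{M[G]}$ is a ground of $M$ and is contained in every ground of $M$.
So it is the mantle and the bedrock of $M$.
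\item $\HOD^{M[G]}=\HOD^{M[H]}$ whenever $\lambda\geq\kappa$ and
$H\sub\Coll(\om,\lambda)$ is $M$-generic.
\end{enumerate}
\end{tm}

No minimality, self-iterability or indiscernibles are assumed of $M$. The
cardinal $\kappa$ may be a limit of Woodin cardinals, and there may be a proper
class of strong cardinals above it.

\begin{cor}\label{cor:main}
A tame mouse modelling $\ZFC$ with a strong cardinal has only set many grounds,
and its mantle satisfies the Ground Axiom and ``$V=\HOD$''.
\end{cor}

The same method gives a converse. It needs no extra hypothesis of the kind used
in \cite{imtg}.

\begin{tm}\label{tm:characterization}
Let $M$ be a tame mouse modelling $\ZFC$. Then $M$ has a bedrock iff $M$ either
has a strong cardinal or satisfies the Ground Axiom.
\end{tm}

The models of \cite{vm2} and \cite{vmom} are not tame, so these theorems do not
subsume those papers. Nor do we present the mantle as a strategy mouse.

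The main idea comes from Schlutzenberg's work \cite{odle} on ordinal
definability in mice. To see that some part of a mouse is ordinal definable, he
collects all \emph{candidates} for its hierarchy and compares them inside the
mouse. A genericity iteration is interleaved with the comparison, so that each
candidate can compute its own branches by the P-constructions of Schindler and
Steel \cite{sile}. We run such a comparison in a collapse extension of $M$. The
comparisons of \cite{odle} are designed not to terminate. Ours do, because an
extender with critical point $\kappa$ supplies each branch which the
P-construction misses. This is proved in \S\ref{sec:selfit}, after
preparations in \S\S\ref{sec:branches},\ref{sec:comparison}. In
\S\ref{sec:candidates} we show that the resulting iteration maps agree on a
long initial segment of the ordinals, and in \S\ref{sec:mantle} we deduce the
theorems.

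Some further ingredients are borrowed. That extenders on a strong cardinal
encode branches is an insight of \cite{vm1} and \cite{vm2}. The codes in Lemma
\ref{lem:agree} adapt Woodin's use of stable ordinals and $s$-iterability
\cite{hodcore}. Stationary sets are used in Lemma \ref{lem:rigid} as in
Woodin's proof of Kunen's theorem, and in \cite{goldberg}.

\subsection{Conventions and Notation}

We use Mitchell-Steel indexing and the terminology of \cite{outline}. We write
$M|\alpha$ for the segment of $M$ of height $\alpha$, and $M||\alpha$ for its
passive version. An \emph{extender of $M$} is one on the sequence of $M$
(including the active one), and $\lh(E)$ is its index. Woodinness is always
witnessed by such extenders. A premouse $M$ is \emph{tame} iff for no extender
$E$ of $M$ does $M|\lh(E)$ have a Woodin cardinal $\geq\crit(E)$. An ordinal
$\eta$ is a \emph{strong cutpoint} of $M$ iff no extender $E$ of $M$ has
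$\crit(E)\leq\eta<\lh(E)$.

A countable premouse is \emph{iterable} iff it is
$(\om,\om_1,\om_1+1)$-iterable. A \emph{mouse} is a premouse, possibly proper
class, such that every countable premouse which embeds elementarily into one of
its proper segments is iterable. Premice said to model $\ZFC^-$ or $\ZFC$ are
passive, and the schemes, including Collection, may mention $\es$. But $\HOD$ is
always computed without $\es$. For uncountable models, statements about generic
extensions are read via the forcing relation.

We use the following known facts. The first is a standard consequence of
condensation; see \cite[\S5]{outline} and \cite[\S2]{defE}.

\begin{fact}\label{fact:cond}
Let $M$ be a mouse modelling $\ZFC^-$. Then $M\models\mathrm{GCH}$, the proper
segments of $M$ satisfy condensation, and $M|\nu\preccurlyeq_1M$ for every
uncountable cardinal $\nu$ of $M$.
\end{fact}

\begin{fact}[Jensen; see \cite{stacking} and {\cite[Fact 3.1]{defE}}]
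\label{fact:jensen}
Let $\Omega$ be regular and uncountable. Let $S,S'$ be sound premice satisfying
condensation, with $S|\Omega=S'|\Omega$ and
$\rho_\om^S=\rho_\om^{S'}=\Omega$. Then $S\ins S'$ or $S'\ins S$.
\end{fact}

\begin{fact}[\cite{defE}]\label{fact:def}
Let $M$ be a mouse.
\begin{enumerate}
\item \textup{(Schlutzenberg)} If $\nu>\om_1^M$ is a successor cardinal of $M$,
then $M|\nu$ is definable over $\her_\nu^M$ from $M|\om_1^M$. If
$M\models\ZFC$, then $\es^M$ is definable over the universe of $M$ from
$M|\om_1^M$.
\item \textup{(Steel, Schlutzenberg)} If $M\models\ZFC+$``$E$ is a countably
complete short extender, $\nu(E)$ is a cardinal and
$\her_{\nu(E)}\sub\Ult(V,E)$'', then the trivial completion of $E$ is an
extender of $M$.
\end{enumerate}
\end{fact}

Let $\Tt$ be a normal tree of limit length and $b$ a cofinal branch. Then
$Q(\Tt,b)$ is the least segment of $M^\Tt_b$ extending $M(\Tt)$ which either
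projects below $\delta(\Tt)$ or defines a counterexample to the Woodinness of
$\delta(\Tt)$. It exists whenever $b$ is wellfounded and drops.

\begin{fact}[{\cite[\S6]{outline}; compare \cite[\S2]{odle}}]\label{fact:Q}
If $Q=Q(\Tt,b)$ exists, then $b$ is the only cofinal branch with this
Q-structure. So by absoluteness, $b$ belongs to every transitive model of
$\ZFC^-$ containing $\Tt$ and $Q$, and is uniformly definable there from them.
\end{fact}

\section{Branches from P-constructions}\label{sec:branches}

Let $Y$ be a premouse modelling $\ZFC^-$ and $\theta$ a successor cardinal of
$Y$ such that $\Omega=\theta^{+Y}$ exists. Let $g\sub\Coll(\om,\theta)$ be
$Y$-generic. We consider normal trees whose extenders have index ${<\Omega}$.
We identify such a tree with its tree order and its sequence of extenders. Thus
the trees in $Y[g]$ of length ${<\Omega}$ belong to $\HC^{Y[g]}$.

\begin{dfn}\label{dfn:optimal}
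A premouse $N$, possibly over a real, of height $\eta\in(\theta,\Omega]$ is
\emph{optimal} for $(Y,g)$ iff:
\begin{enumerate}[label=--]
\item $Y||\eta\models\ZFC^-+$``$\theta$ is the largest cardinal'',
\item $\eta$ is Woodin in $\J(N)$, and
\item there is $A\sub\eta$, generic over $\J(N)$ for the $\eta$-generator
extender algebra, such that $N[A]$ and $(Y||\eta)[g]$ have the same universe,
and the predicates of each are definable from parameters over the other.
\end{enumerate}
The axioms of the algebra are those induced by extenders $E$ of $N$ with
$\nu(E)$ inaccessible in $N$.

A tree $\Tt\in Y[g]$ of limit length is \emph{necessary} iff either
$\delta(\Tt)$ is not Woodin in $\J(M(\Tt))$, or $M(\Tt)$ is optimal.

A \emph{$(Y,g)$-strategy} for a premouse $B$ is a partial strategy $\Lambda$
for trees on $B$ in $\HC^{Y[g]}$, definable from parameters over
$(Y|\Omega)[g]$, such that all such putative trees via $\Lambda$ have
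wellfounded models, and $\Lambda$ is defined on all necessary ones. It is
\emph{full} iff every necessary tree of length $\Omega$ via $\Lambda$ has a
cofinal branch in $Y[g]$.
\end{dfn}

These are variants of notions in \cite[\S4]{odle}. We recall the properties of
P-constructions from \cite[\S1]{sile}. Let $N,\eta,A$ be as above. Suppose that
$U|\eta=Y||\eta$ and that $\eta=\theta^{+U}$ is a strong cutpoint of $U$. Then
$U[g]$ is a premouse over $(Y||\eta)[g]$. So is $Q[A]$, whenever $N\ins Q$ and
$\eta$ is a Woodin strong cutpoint of $Q$, and $\eta$ remains regular in $Q[A]$.
In both cases the extension has the same fine structure and the same iteration
trees above $\eta$ as the original premouse.

The \emph{P-construction} of $U[g]$ over $N$ builds premice $P_\beta$ extending
$N$, with $P_\beta[A]=(U|\beta)[g]$, by restricting the extenders indexed above
$\eta$. If some $P_\beta$ projects below $\eta$ or defines a counterexample to
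the Woodinness of $\eta$, the construction halts at the first such level, and we
say that it \emph{reaches} this level. Otherwise it is \emph{total}. The
P-construction of $Q[A]$ over $N$ gives back $Q$.

\begin{rem}\label{rem:above}
Suppose $B\sub Y$, $B|\theta=Y|\theta$ and $\theta$ is a strong cutpoint of $B$.
Then $B[g]$ is a premouse over a real, and trees on $B[g]$ amount to trees $\Tt$
on $B$ above $\theta$. For trees on $B[g]$, necessity refers to $N[g]$, where
$N=M(\Tt)$. If $N[g]$ is optimal, then what was just said holds for $N$ with
$(g,A)$ in place of $A$.
\end{rem}

For the rest of this section, let $M$ be a countable, iterable, tame premouse
which models $\ZFC^-$ and is pointwise definable. Fix an iteration strategy
$\Sigma$ for $M$; we also write $\Sigma$ for its tails. Let $\theta,\Omega,g$
be as above, for $Y=M$.

\begin{dfn}\label{dfn:host}
Let $\eta$ be the height of an optimal premouse. If $\eta=\Omega$, let $U^-=M$.
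If $M|\eta$ is active with $F$, let $U^-=\Ult(M,F)$. Otherwise let $U^-$ be the
least segment of $M$ which extends $M|\eta$ and projects to $\theta$.

The \emph{host} of $\eta$ is $U^-$, if $\eta$ is a strong cutpoint of $U^-$.
Otherwise it is $\Ult(M,E)$, where $E$ is the first extender of $U^-$ with
$\crit(E)\leq\eta<\lh(E)$.
\end{dfn}

Since $\theta$ is a successor cardinal, the extenders $E,F$ here have critical
point ${<\theta}$ and are total over $M$. They belong to $M$. So the host $U$
is either a proper segment of $M$ projecting to $\theta$, or a non-dropping
iterate of $M$ contained in $M$. We have $U|\eta=M||\eta$ and
$\eta=\theta^{+U}$. Moreover $\eta$ is a strong cutpoint of $U$. In the last
case this follows from the choice of $E$ and Fact \ref{fact:cond}, applied in
$U$ to the cardinal $\lh(E)$. If $\theta$ is a strong cutpoint of $M$, no
ultrapower is taken.

A cofinal branch $b$ of a necessary tree $\Tt$ is \emph{guided} iff $Q(\Tt,b)$
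is either $M(\Tt)$, or the level reached by the P-construction of $U[g]$ over
$M(\Tt)$, where $U$ is the host of $\delta(\Tt)$. A level which is reached has
height ${<\eta^{+U}}$ if $U\models\ZFC^-$. So by Fact \ref{fact:Q}, there is at
most one guided branch, it lies in $M[g]$, and for countable trees it is
uniformly definable over $(M|\Omega)[g]$.

We will prove a local form of Theorem \ref{tm:main} by examining a least
counterexample.

\begin{dfn}\label{dfn:setting}
Let $Y$ be a premouse modelling $\ZFC^-$. A \emph{setting} of $Y$ is a pair of
cardinals $\kappa\leq\lambda$ such that, writing $\theta=\lambda^{+3}$:
\begin{enumerate}[label=--]
\item $\theta^{+4}$ exists,
\item $\kappa$ is the least critical point of an extender with index
${>\theta}$, and
\item $\kappa$ is the critical point of an extender with index ${>\theta^+}$.
\end{enumerate}
Let $t^Y(\kappa,\theta)$ be the set of pairs $(\psi,s)$, with $\psi$ an
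$\in$-formula and $s\in\theta^{<\om}$, such that $\Coll(\om,{<\kappa})$ forces
``$\her_\theta\models\psi(s)$''. The setting \emph{fails} unless
$\Coll(\om,\lambda)$ forces that $t^Y(\kappa,\theta)$ is definable from ordinals
over $(\her_{\theta^{+4}},\in)$. Let $\Phi$ be the sentence ``some setting
fails''.

We say that $M$ is \emph{minimal} iff $M\models\Phi$ and no proper segment of
$M$ satisfies $\ZFC^-+\Phi$.
\end{dfn}

If $M$ is minimal, then no iterate of $M$ has a proper segment satisfying
$\ZFC^-+\Phi$. Also, suppose $Z[A]=U[g]$ as above, and $(\kappa,\lambda)$ is a
failing setting of $U$ with $\eta<\kappa$. Then it is a failing setting of $Z$.
For the extenders above $\eta$ correspond, and both $\Coll(\om,{<\kappa})$ and
$\Coll(\om,\lambda)$ are homogeneous and absorb forcings of size ${\leq\eta}$.

\begin{lem}\label{lem:dichotomy}
Let $B$ be a non-dropping $\Sigma$-iterate of $M$. Let $\Tt$ be a tree on $B$
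via $\Sigma$ such that $N=M(\Tt)$ is optimal for $(M,g)$, or $N[g]$ is optimal
as in Remark \ref{rem:above}. Let $b=\Sigma(\Tt)$, let $\eta=\delta(\Tt)$ and
let $U$ be the host of $\eta$. Then either:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $b$ is guided, or
\item $U\models\ZFC^-$ and the P-construction of $U[g]$ over $N$ is total.
\end{enumerate}
Suppose that \textup{(b)} holds, with output $P$, that $M$ is minimal, and that
$U$ has a failing setting above $\eta$. Then $b$ does not drop and $\eta$ is
Woodin in $M^\Tt_b$. If moreover $M^\Tt_b=\Hull^{M^\Tt_b}(\eta)$, then there is
an elementary $\sigma:M^\Tt_b\to P$ with $\sigma\rest\eta=\mathrm{id}$.
\end{lem}

\begin{proof}
Let $Q=Q(\Tt,b)$ if this exists. Otherwise let $Q=M^\Tt_b$, which is then
elementarily equivalent to $M$. By tameness, $\eta$ is a strong cutpoint of $Q$.
So $Q[A]$ and $U[g]$ are iterable premice over the same set. Compare them, and
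let $Q^*,U^*$ be the last models.

We claim that either (a) holds, or
\begin{equation}\label{eqn:Uloses}
\text{the branch to $U^*$ does not drop and }U^*\ins Q^*.
\end{equation}
If $Q(\Tt,b)$ exists, then $Q[A]$ is sound and projects to its base. So if
\eqref{eqn:Uloses} fails then $Q[A]\ins U[g]$, which gives (a). Suppose that
$Q(\Tt,b)$ does not exist and \eqref{eqn:Uloses} fails. Then the branch to $Q^*$
does not drop and $Q^*\pins U^*$, since a dropping iterate does not satisfy
$\ZFC^-$. The real $\Th(M)$ is computable from the theory of $Q^*$ in a
parameter. So it belongs to $U^*$ if $U^*\models\ZFC^-$, and is in any case
$\Sigma_1$-definable from parameters over $U^*$. Pulling back along the branch
to $U^*$, we get $\Th(M)\in M[g]$. This is impossible, as $\Th(M)$ codes $M$.

Now assume \eqref{eqn:Uloses}. Suppose $U\pins M$. Then $U[g]$ is sound and
defines a surjection from $\om$ onto $\eta$, so $U^*=U[g]\ins Q[A]$. Since
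$\eta$ is regular in $Q[A]$, we get $U[g]=Q[A]$. So $Q=Q(\Tt,b)$ and (a) holds.

Suppose instead that $U\models\ZFC^-$. Then $U^*=Z[A]$ for a segment $Z$ of an
iterate of $Q$. Here $Z$ is the P-construction of $U^*$ over $N$, so
$Z\models\ZFC^-$, and $\eta$ is Woodin in $Z$. The iteration map $U[g]\to U^*$
is elementary and fixes $\eta+1$ pointwise. So (b) holds, and this map restricts
to an elementary map $P\to Z$.

Under the further hypotheses we have $Z\models\Phi$. By minimality, $Z$ is the
entire iterate of $Q$. Because $Z\models\ZFC^-$, the branch from $Q$ to $Z$ does
not drop and $Q\models\ZFC^-$. So $Q$ is not a Q-structure. Hence $Q=M^\Tt_b$,
$b$ does not drop and $\eta$ is Woodin in $Q$. Both $Q$ and $P$ embed
elementarily into $Z$ by maps which fix $\eta$ pointwise. If
$Q=\Hull^Q(\eta)$, this yields $\sigma$.
\end{proof}

\section{Comparison with genericity iteration}\label{sec:comparison}

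In this section we work in a transitive model $V$ of $\ZFC^-+$``$\her_{\om_2}$
exists'', with $\Omega=\om_1$. Let $(Y,g)$ and $(Y',g')$ be as in
\S\ref{sec:branches}. Suppose that $(Y|\Omega)[g]$ and $(Y'|\Omega)[g']$ both
have universe $\HC$, and that the predicates of each are definable from
parameters over the other. Let $B,B'$ be premice definable over these
structures, both ordinary or both over the same real, such that either:
\begin{enumerate}[label=(\Roman*)]
\item $B,B'$ have height $\Omega$, model $\ZFC^-$ and have a largest cardinal,
or
\item $B=B'$ is countable and $\OR^B$ is Woodin in $\J(B)$.
\end{enumerate}
Let $\Lambda$ be a $(Y,g)$-strategy for $B$, and $\Lambda'$ a
$(Y',g')$-strategy for $B'$.

Fix a real $z$ which codes $g,g'$ and the parameters in all these definitions,
and fix $n$ well beyond their complexity. Let $C$ be the set of $\eta<\Omega$
such that $(Y||\eta)[g]$ and $(Y'||\eta)[g']$ have the same universe, contain
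$z$, and are $\Sigma_n$-elementary in $(Y|\Omega)[g]$ and $(Y'|\Omega)[g']$
respectively. Then $C$ is club. For $\xi<\Omega$ let
$\xi^*=\min(C\setminus(\xi+1))$. Define $A\sub\Omega$ by letting each block
$A\cap[\xi,\xi+\om)$, for $\xi$ zero or a limit, be the least real of
$(Y|\Omega)[g]$ which codes $(Y||\xi^*,g)$. If $\eta$ is a limit point of $C$,
then $A\cap\eta$ is definable over $(Y||\eta)[g]$. This predicate does the work
of the short linear iterations in \cite{odle}.

We build padded trees $\Tt,\Tt'$ on $B,B'$, using $\Lambda,\Lambda'$ at limit
stages. At stage $\alpha$, let $N_\alpha$ be the common part of the two current
models below their least disagreement. If the models are equal, let $N_\alpha$
be that model. An extender $E$ of $N_\alpha$ is \emph{bad} iff $\nu(E)$ is
inaccessible in $N_\alpha$ and $E$ induces an extender algebra axiom which is
false of $A$. If there is a bad extender, use the first one on both sides.
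Otherwise use the least disagreement. Stop if the models are equal and there is
no bad extender, or at length $\Omega$.

\begin{lem}\label{lem:comparison}
The process is well-defined, and its trees are normal. Each of their initial
segments of limit length ${\leq\Omega}$ is necessary or eventually padding.
Moreover:
\begin{enumerate}
\item\label{item:terminates} In case \textup{(I)}, if $\Lambda,\Lambda'$ are
full, then the process stops at a countable stage, and neither main branch
drops.
\item\label{item:long} In case \textup{(II)}, if $\Lambda=\Lambda'$ only chooses
branches which have Q-structures, then $\Tt=\Tt'$ has length $\Omega$ and has no
cofinal branch in $V$.
\end{enumerate}
\end{lem}

\begin{proof}
The indices used strictly increase. For suppose index $\ell$ is used at stage
$\alpha$, and $E$ is bad at a later stage with $\lh(E)<\ell$. Then $\nu(E)$ is
inaccessible in $N_\alpha||\ell$. Either $N_\alpha||\ell=N_\alpha$, or the
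largest cardinal of $N_\alpha||\ell$ is inaccessible in $N_\alpha$. So $E$ was
already bad at stage $\alpha$, contrary to the choice of $\ell$. The same
argument shows that the common part model at a limit stage has no bad extender.

\begin{clm}\label{clm:nodrop}
If one current model is a segment of the other, then neither main branch drops,
and the models are equal.
\end{clm}

\begin{proof}
In case (II) there are no drops. Consider case (I), where non-dropping models
have height $\Omega$, and dropping ones are countable and unsound. At the first
counterexample, both main branches drop and the models are equal. Let $R$ be
their core. Let $\beta,\beta'$ be the nodes at which the two branches last drop,
so $R\ins M^\Tt_\beta$ and $R\ins M^{\Tt'}_{\beta'}$. Both $E^\Tt_\beta$ and
$E^{\Tt'}_{\beta'}$ are the first extender of $R$ missing from the last model.
So $\beta=\beta'$, and this extender $E$ was used because it was bad.

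As $\beta$ is an earlier stage, $R$ is a proper segment of both models there.
So $R\pins N_\beta$. But $\rho_\om^R<\nu(E)\leq\OR^R$, whereas $\nu(E)$ is a
cardinal of $N_\beta$. This is a contradiction.
\end{proof}

\begin{clm}\label{clm:local}
Let $N$ be either the common part model at a limit stage $\alpha\leq\Omega$, or
the last model if the process stops at $\alpha$. Suppose $\eta=\OR^N$ is Woodin
in $\J(N)$. Then $\alpha=\eta$, and $N$ is optimal for both $(Y,g)$ and
$(Y',g')$.
\end{clm}

\begin{proof}
Since $N$ has no bad extender, $A\cap\eta$ is generic over $\J(N)$, and
$N[A\cap\eta]\models\ZFC^-$. For each limit $\xi<\eta$, this model contains a
real coding $\xi^*$, so $\xi^*<\eta$. Thus $\eta$ is a limit point of $C$. Let
$W=(Y||\eta)[g]$. Then $W$ is definable over $N[A\cap\eta]$, so
$W\models\ZFC^-$.

By induction on $\zeta\leq\alpha$, if $\zeta<\eta$ then
$(\Tt,\Tt')\rest\zeta\in W$, and $W$ computes the process correctly that far.
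Indeed, by $\Sigma_n$-elementarity $W$ is closed under $\Lambda,\Lambda'$, and
computes the current models, their common part and its inaccessibles correctly
below $\eta$. The extenders used before stage $\alpha$ have index ${<\eta}$, so
$W$ can select them using $A\cap\eta$. At limits we use Collection in $W$.

Clearly $\alpha\leq\eta$. If $\alpha<\eta$ we would have $N\in W$, which is
absurd. So $\alpha=\eta$ and $N$ is definable over $W$. Hence $N$ is optimal for
$(Y,g)$. Since $\eta\in C\cup\{\Omega\}$, it is optimal for $(Y',g')$ too.
\end{proof}

So the trees are necessary at limit stages, and the strategies apply.

Suppose the process has length $\Omega$. Say that a cofinal branch
\emph{overflows} iff some countable segment of a model on the branch has an
image of height ${\geq\Omega}$ in the limit.

\begin{clm}\label{clm:overflow}
The trees $\Tt,\Tt'$ do not both have overflowing cofinal branches in $V$.
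\end{clm}

\begin{proof}
Let $b,b'$ be such branches. Take a countable elementary hull of $\her_{\om_2}$
containing the trees, the branches and $A$. Let $\pi$ be the uncollapse map and
$\alpha=\crit(\pi)$. As in the proof that comparisons terminate,
$\alpha\in b\cap b'$, and both $i^\Tt_{\alpha b}$ and $i^{\Tt'}_{\alpha b'}$
agree with $\pi$ on the subsets of $\alpha$ in their domains. So the extenders
with critical point $\alpha$ used along $b$ and $b'$ are compatible. By the
initial segment condition they are equal, so this extender $E$ was bad. But
$E$ is derived from $\pi$ and $\pi(A\cap\alpha)=A$. So $A$ satisfies the axioms
induced by $E$, as in the proof that genericity iterations terminate
\cite[\S7]{outline}. This is a contradiction.
\end{proof}

Part \ref{item:terminates}: Suppose the length is $\Omega$. By fullness both
trees have cofinal branches. The indices used are cardinals of the common part
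model, and are unbounded in $\Omega$. So each branch either drops or sends the
largest cardinal of its base to an ordinal ${\geq\Omega}$. Thus both overflow,
contradicting Claim \ref{clm:overflow}. Now apply Claim \ref{clm:nodrop}.

Part \ref{item:long}: Suppose the process stops at $\alpha<\Omega$, with last
model $N$. Then $\OR^N$ is Woodin in $\J(N)$, so $\alpha=\OR^N$ by Claim
\ref{clm:local}. Hence $N=M(\Tt\rest\alpha)$, and the branch chosen at $\alpha$
has no Q-structure, a contradiction. So the length is $\Omega$. Since $B$ is
countable, every cofinal branch overflows. So there is none in $V$, by Claim
\ref{clm:overflow}.
\end{proof}

\section{Self-iterability above a strong cardinal}\label{sec:selfit}

Throughout this section, $M,\Sigma$ are as in \S\ref{sec:branches}, $M$ is
minimal, and $(\kappa,\lambda)$ is a failing setting of $M$. The first lemma
lets us recover an iteration map from an extender in $M$.

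\begin{lem}\label{lem:agree}
Suppose $M$ has a Woodin cardinal below $\kappa$. Let $j:M\to U$ and $k:M\to Z$
be elementary maps into premice, both with critical point $\kappa$. Let $\eta$
be a cardinal and a strong cutpoint of both $U$ and $Z$, with
$\kappa<\eta<\min(j(\kappa),k(\kappa))$. Suppose that $U$ and $Z$ have
$\Coll(\om,\eta)$-extensions which are equal as premice over a real. Then
$j\rest\OR^M=k\rest\OR^M$.
\end{lem}

\begin{proof}
\setcounter{clm}{0}
We will describe each ordinal of $M$ using a parameter below $\kappa$, in a way
which does not distinguish $U$ from $Z$.

A \emph{cut} of $M$ is a successor cardinal $\xi<\kappa$ which is a strong
cutpoint. Cuts of $U$ and $Z$ are defined likewise, using $j(\kappa)$ and
$k(\kappa)$. Let $Y$ be one of these three models, $\xi$ a cut of $Y$, and
$h\sub\Coll(\om,\xi)$ generic. We use the notions of \S\ref{sec:branches} for
$(Y,h)$. As $\xi$ is a strong cutpoint, hosts are segments of $Y$, and these
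notions depend only on $Y[h]$ as a premouse over a real.

Let $K\in\HC^{Y[h]}$ be a premouse. A tree $\Ss\in Y[h]$ on $K$ is
\emph{complete} iff:
\begin{enumerate}[label=--]
\item at every limit stage, $\Ss$ is necessary and takes the guided branch,
\item $\delta(\Ss)=\om_1^{Y[h]}$ and $M(\Ss)$ is optimal, and
\item the P-construction of $Y[h]$ over $M(\Ss)$ is total.
\end{enumerate}
We write $P(\Ss)$ for its output.

Fix $n<\om$ and a $\Sigma_n$ Skolem term $\tau$. An \emph{$(n,\tau)$-code} is a
triple $(K,t,x)$, where $t$ is a set of $\Sigma_n$ formulas with parameters in
$\OR^K$, amenable to $K$, and $x\in\OR^K$. We require that for some $y>x$ and
some parameter-free $\psi$, $y$ is the only ordinal with $\psi(y)\in t$. The
code \emph{denotes} $\alpha$ in $Y[h]$ iff there is a complete tree on $K$, and
every complete $\Ss$ on $K$ has, in a collapse extension of $Y[h]$, a
non-dropping cofinal branch $c$ such that
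\[
i^\Ss_c(K,t)=\big(M(\Ss),\Th_{\Sigma_n}^{P(\Ss)}(\delta(\Ss))\big)
\quad\text{and}\quad
\alpha=\tau^{P(\Ss)}(i^\Ss_c(x)).
\]

\begin{clm}\label{clm:unique}
A code denotes at most one ordinal in $Y[h]$.
\end{clm}

\begin{proof}
Fix a complete $\Ss$. The ordinal $\zeta=i^\Ss_c(y)$ does not depend on $c$, as
it is identified by $\psi$. Let $\gamma$ be least with
$\zeta<\nu(E^\Ss_\gamma)$, and let $\beta+1$ be the least element of $c$ above
$\gamma$. The range of $i^\Ss_c$ omits $[\crit(E^\Ss_\beta),\nu(E^\Ss_\beta))$,
so $\zeta<\crit(E^\Ss_\beta)$. Hence the predecessor of $\beta+1$ is $\gamma$,
and $\crit(i^\Ss_{\gamma c})>\zeta$. So $i^\Ss_c(x)=i^\Ss_{0\gamma}(x)$, which
does not depend on $c$.
\end{proof}

Let $G\sub\Coll(\om,{<\kappa})$ be $M$-generic, and fix $\alpha\in\OR^M$.

\begin{clm}\label{clm:exists}
For some $n,\tau$ there is an $(n,\tau)$-code $d\in\HC^{M[G]}$ which denotes
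$\alpha$ in $M[h]$ whenever $\xi$ is a cut, $h\in M[G]$ is $M$-generic for
$\Coll(\om,\xi)$, and $d\in\HC^{M[h]}$.
\end{clm}

\begin{proof}
Write $\delta^R$ for the least Woodin cardinal of $R$. Call $R$ \emph{small} iff
it is a non-dropping iterate of $M$ by a finite stack via $\Sigma$ based on
$M|\delta^M$, $\OR^R=\OR^M$, and $R|\delta^R$ and each
$\Th_{\Sigma_n}^R(\delta^R)$ belong to $\HC^{M[G]}$. So $M$ is small. If $R$ is
small then $R=\Hull^R(\delta^R)$, and $\Hull^R(\emptyset)$ is cofinal in
$\delta^R$. This is because $M$ is pointwise definable and the iteration map is
continuous at $\delta^M$.

Let $R$ be small and $K=R|\delta^R$. Let $\xi$ be a cut and $h\in M[G]$ be
$M$-generic for $\Coll(\om,\xi)$, with $K\in\HC^{M[h]}$. Regard trees on $K$ as
trees on $R$. Hosts of ordinals countable in $M[h]$ are proper segments of $M$.
So by Lemma \ref{lem:dichotomy}, choosing guided branches is an
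$(M,h)$-strategy for $K$, and it agrees with $\Sigma$. Lemma
\ref{lem:comparison}(\ref{item:long}), applied in $M[h]$, gives a necessary tree
$\Ss$ of length $\om_1^{M[h]}$ via this strategy, with no cofinal branch in
$M[h]$. Thus $\Sigma(\Ss)$ is not guided. By Lemma \ref{lem:dichotomy}, $\Ss$ is
complete.

Now let $\Ss$ be any complete tree on $K$, and let $c=\Sigma(\Ss)$. The host of
$\delta(\Ss)$ is $M$, and $\delta(\Ss)<\kappa$. By Lemma \ref{lem:dichotomy},
$c$ does not drop and $\delta(\Ss)$ is Woodin in the resulting iterate $R'$ of
$R$. So $\delta(\Ss)=\delta^{R'}$, and there is an elementary
$\sigma:R'\to P(\Ss)$ fixing $\delta(\Ss)$ pointwise. It also fixes
$\delta(\Ss)$, the least Woodin cardinal of both models. Every ordinal of $M$ is
definable over $M$. Since $M[h]$ is an extender algebra extension of $P(\Ss)$,
every ordinal is therefore definable over $P(\Ss)$ from ordinals
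${\leq\delta(\Ss)}$, using the forcing relation. So $\sigma$ is onto. Thus
$R'=P(\Ss)$, and $R'$ is small.

There is a small $R$ such that $i^\Ss_c(\alpha)=\alpha$ for all such
$\xi,h,\Ss$. Otherwise we get an infinite stack via $\Sigma$ in which every tree
moves $\alpha$, and its direct limit is illfounded. Fix such an $R$, and write
$\alpha=\tau^R(x)$ with $x<\delta^R$. Choose $n$ so that $\tau$ is $\Sigma_n$
and some $y\in(x,\delta^R)$ is $\Sigma_n$-definable over $R$ without parameters.
Let
\[ d=\big(R|\delta^R,\Th^R_{\Sigma_n}(\delta^R),x\big). \]
For each complete $\Ss$, the branch $\Sigma(\Ss)$ is as required in the
definition of denoting $\alpha$. By $\Sigma^1_1$ absoluteness, there is such a
branch in a collapse extension of $M[h]$.
\end{proof}

Choose $\zeta<\kappa$ with $d\in M[G\rest\zeta]$, and a
$\Coll(\om,{<\zeta})$-name $\dot d\in M|\kappa$ for $d$. By homogeneity of the
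tail forcing, some $p\in\Coll(\om,{<\zeta})$ forces that $\dot d$ is as in Claim
\ref{clm:exists}. By universality of the collapse, $M$ satisfies:
\begin{quote}
For every cut $\xi$ above the rank of $(\zeta^+,\dot d)$, and every generic
$h\sub\Coll(\om,\xi)$, if $G_0\in V[h]$ is $V$-generic for
$\Coll(\om,{<\zeta})$ and $p\in G_0$, then $\dot d_{G_0}$ denotes $\alpha$ in
$V[h]$.
\end{quote}
The maps $j,k$ fix $\zeta,p,\dot d$. So $U$ satisfies this about $j(\alpha)$,
and $Z$ satisfies it about $k(\alpha)$.

Let $\xi=\eta^{+U}=\eta^{+Z}$, which is a cut of both models. Collapsing $\xi$
over their common extension, we get $\Coll(\om,\xi)$-generics $h,h'$ such that
$U[h]=Z[h']$ as premice over a real. In this model $M|\kappa$ is countable. So
it contains a filter $G_0\ni p$ which is generic over $M|\kappa$, and hence over
both $U$ and $Z$. The code $\dot d_{G_0}$ denotes both $j(\alpha)$ and
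$k(\alpha)$ there. By Claim \ref{clm:unique}, $j(\alpha)=k(\alpha)$.
\end{proof}

Now let $\theta=\lambda^{+3}$ and $\Omega=\theta^+$, as computed in $M$, and let
$g\sub\Coll(\om,\theta)$ be $M$-generic. Let $E_0$ be the first extender of $M$
with $\crit(E_0)\leq\theta<\lh(E_0)$, and let $j_0:M\to U_0$ be its ultrapower
map. By the initial segment condition, $\nu(E_0)=\theta$. By Fact
\ref{fact:cond}, $\lh(E_0)<\Omega$ and $\theta$ is a strong cutpoint of $U_0$.
We have $\crit(E_0)=\kappa$. For otherwise $\crit(E_0)>\kappa$, and then $U_0$
would have an extender with critical point $\kappa$ and index ${>\theta}$. Note
that $j_0$ fixes $\Omega$ and $\Omega^+$.

\begin{lem}\label{lem:selfit}
The restriction of $\Sigma$ to necessary trees in $\HC^{M[g]}$ gives a full
$(M,g)$-strategy for $U_0[g]$.
\end{lem}

\begin{proof}
Let $\Tt\in M[g]$ be a necessary tree via $\Sigma$, regarded as a tree on $U_0$
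above $\theta$. Let $\eta=\delta(\Tt)\leq\Omega$ and $b=\Sigma(\Tt)$. We must
show that $b\in M[g]$, and define it uniformly over $(M|\Omega)[g]$ when
$\eta<\Omega$. This is clear if $b$ is guided. So assume that case (b) of Lemma
\ref{lem:dichotomy} holds, with host $U$ and output $P$.

Since $\Omega$ is not a strong cutpoint of $M$, we have $U=\Ult(M,E)$ for an
extender $E\in M$. Let $j:M\to U$ be the ultrapower map. We claim that
$\crit(E)=\kappa$. Now $E$ is an extender with index ${>\theta}$, either of $M$
or of the ultrapower $U^-$ of Definition \ref{dfn:host}. In the latter case, by
Fact \ref{fact:cond}, $U^-|\eta=M||\eta$ has an extender with the same critical
point and index ${>\theta}$. So $\crit(E)\geq\kappa$. If $\crit(E)>\kappa$, then
$U$ has an extender with critical point $\kappa$ and index
${>j(\Omega)\geq\eta}$. But $\eta$ is a strong cutpoint of $U$. This proves the
claim.

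It follows that $(j(\kappa),j(\lambda))$ is a failing setting of $U$ above
$\eta$. So $b$ does not drop, and $\eta$ is Woodin in $R=M^\Tt_b$. Let
$i=i^\Tt_b\circ j_0:M\to R$. The generators of $i$ are below $\eta$, so
$R=\Hull^R(\eta)$. Thus Lemma \ref{lem:dichotomy} gives $\sigma:R\to P$ with
$\sigma\rest\eta=\mathrm{id}$.

By tameness, $R$ has no Woodin cardinal in $[i(\kappa),i(\Omega)]$. So
$\eta<i(\kappa)$, and $M$ has a Woodin cardinal below $\kappa$. Let
$k=\sigma\circ i:M\to P$. The models $U$ and $P$ have a common extension by
forcings of size ${\leq\eta}$, and their extenders above $\eta$ correspond. So
Lemma \ref{lem:agree} applies, and $k\rest\OR^M=j\rest\OR^M$.

Therefore $k$ sends the $\xi$th element of $M|\kappa^{+M}$, in the order of
construction, to the $j(\xi)$th element of $P$. The segment $P|j(\kappa^{+M})$
is the P-construction of $\Ult(M|\kappa^{+M},E)[g]$ over $M(\Tt)$. So
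$k\rest(M|\kappa^{+M})$ is computed from $E$ and $\Tt$, as is the
$(\kappa,\eta)$-extender $F$ derived from $k$. Since
$\sigma\rest\eta=\mathrm{id}$, $F$ is also derived from $i$.

Now $b$ is the only non-dropping cofinal branch $c$ such that $F$ is derived
from $i^\Tt_c\circ j_0$. For any such $c$ has $M^\Tt_c=\Ult(M,F)=M^\Tt_b$, and
$i^\Tt_{\alpha c}=i^\Tt_{\alpha b}$ for $\alpha\in b\cap c$. If $c\neq b$, the
first extenders used after the branches separate are then compatible. This
contradicts the initial segment condition.

By absoluteness and homogeneity of the collapse, $b\in M[g]$. If $\eta<\Omega$,
the objects used to compute $F$ are countable in $M[g]$, and they also determine
whether the P-construction is total. So this description of $b$ is uniform over
$(M|\Omega)[g]$.
\end{proof}

\section{Candidates and their iterates}\label{sec:candidates}

Let $M$ be a countable iterable premouse modelling $\ZFC^-$, and $\lambda$ an
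infinite cardinal of $M$. Put $\theta=\lambda^{+3}$ and $\Omega=\theta^+$, and
suppose that $\theta^{+4}$ exists in $M$. A \emph{splitting} is a function from
a subset of $\{\alpha<\Omega\mid\mathrm{cof}(\alpha)=\theta\}$ onto $\theta$,
all of whose fibres are stationary in $\Omega$.

\begin{lem}\label{lem:splitting}\
\begin{enumerate}
\item\label{item:defM} Let $M'$ be an extension of $M$ by a forcing of size
${\leq\lambda}$, and let $\nu\in\{\theta,\Omega,\Omega^+\}$. Then $M|\nu$ is
definable over $\her_\nu^{M'}$ from $M|\lambda^+$.
\item\label{item:chi} Let $\kappa\leq\lambda$ be inaccessible in $M$. There are
a splitting $f\in M$ and a parameter-free $\in$-formula $\chi$ such that
$\Coll(\om,{<\kappa})$ forces that $\chi$ defines $f$ over $\her_{\Omega^+}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part \ref{item:defM}: If $\rho>\lambda$ is regular, then a subset of $\rho$ in
$M'$ belongs to $M$ iff its proper initial segments do. So $\her_{\rho^+}^M$ is
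definable over $\her_{\rho^+}^{M'}$ from $\her_\rho^M$. Apply this finitely many
times, starting with $\rho=\lambda^+$, and then use Fact \ref{fact:def}.

Part \ref{item:chi}: Work in the $\her_{\Omega^+}$ of the extension. Let $S$ be
the set of ordinals below $\Omega$ of cofinality $\theta$. By part
\ref{item:defM}, some formula defines the $M$-least splitting $e$ with domain
$S$, from a parameter in $\her_{\lambda^{++}}$. Its fibres remain stationary.
Let $e^*$ be the pointwise supremum of all functions $S\to\theta$ which this
formula defines from a parameter in $\her_{\lambda^{++}}$. There are only
$\lambda^{++}<\theta$ such parameters. So $e^*:S\to\theta$, and $e^*$ is
definable without parameters.

Since $e^*\geq e$ and the nonstationary ideal is $\Omega$-complete, the set $D$
of values at which $e^*$ has a stationary fibre is unbounded in $\theta$. Let
$f$ be $e^*$, restricted to the preimage of $D$, followed by the transitive
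collapse of $D$. Then $f$ is a definable splitting, and $f\in M$ by homogeneity.
\end{proof}

Let $H\sub\Coll(\om,\lambda)$ be $M$-generic.

\begin{dfn}\label{dfn:candidate}
In $M[H]$, a \emph{candidate} is a pair $(Y,H_Y)$ such that:
\begin{enumerate}[label=--]
\item $Y$ is a premouse of height $\Omega^+$ which models $\ZFC^-$, and its
proper segments satisfy condensation,
\item $H_Y\sub\Coll(\om,\lambda)$ is $Y$-generic, and $Y[H_Y]$ has universe
$\her_{\Omega^+}$, and
\item $Y|\theta$ and $Y|\Omega$ are definable from parameters over $\her_\theta$
and $\her_\Omega$ respectively.
\end{enumerate}
We usually suppress $H_Y$.
\end{dfn}

By Lemma \ref{lem:splitting}, $(M|\Omega^+,H)$ is a candidate. Let
$g_1\sub\Coll(\om,\theta)$ be $M[H]$-generic, and put $V=M[H][g_1]$. So
$\Omega=\om_1^V$. For a candidate $Y$, let $g_Y$ be the
$\Coll(\om,\theta)$-generic over $Y$ which canonically codes $(H_Y,g_1)$. Then
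any two pairs $(Y,g_Y)$ and $(Y',g_{Y'})$ are related as required in
\S\ref{sec:comparison}.

Suppose $i:Y\to\bar Y$ is a non-dropping iteration map, arising from an
iteration in $V$ of length ${<\Omega}$ with extenders of index ${<\Omega}$.
Counting functions shows that $i(\Omega)=\Omega$ and that $\bar Y$ has height
$\Omega^+$.

\begin{lem}\label{lem:rigid}
Let $i:Y\to\bar Y$ and $i':Y'\to\bar Y'$ be such maps on candidates. Let
$f\in Y$ and $f'\in Y'$ be splittings with $i(f)=i'(f')$. Then
$i\rest\theta=i'\rest\theta$.
\end{lem}

\begin{proof}
The models $Y$, $Y'$ and $M[H]$ agree about which ordinals below $\Omega$ have
cofinality $\theta$. The images of $\theta$ along the iterations are successor
cardinals, so are not critical points. Hence $i$ and $i'$ are continuous at
those ordinals. Let $D\in V$ be the club of $\alpha<\Omega$ closed under $i$ and
$i'$. Then both maps fix each point of $D$ in the domain of $f$ or $f'$.

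Let $\xi<\theta$. The fibre of $f$ at $\xi$ is stationary in $V$, since
$\her_{\om_2}^V$ is an extension of $Y$ by a forcing of size $\theta$. Choose
$\alpha\in D$ with $f(\alpha)=\xi$. Then
\[ i(\xi)=i(f)(\alpha)=i'(f')(\alpha)=i'(f'(\alpha)). \]
So $i``\theta\sub i'``\theta$. By symmetry these sets are equal, and the lemma
follows.
\end{proof}

\begin{lem}\label{lem:nofail}
No proper segment of a tame mouse satisfies $\ZFC^-+\Phi$.
\end{lem}

\begin{proof}
Otherwise take the least such segment, and let $M$ be the transitive collapse of
its set of definable elements. Then $M$ is minimal. Let $(\kappa,\lambda)$ be a
failing setting of $M$, adopt the notation above, and let $\chi$ be as in Lemma
\ref{lem:splitting}. Say that a candidate $Y$ is \emph{good} iff:
\begin{enumerate}[label=(\roman*)]
\item $\kappa$ is the least critical point of an extender of $Y$ with index
${>\theta}$.
\item The first extender $E$ of $Y$ with $\crit(E)\leq\theta<\lh(E)$ has
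critical point $\kappa$ and index ${<\Omega}$, and $B^Y=\Ult(Y,E)$ is wellfounded
and has $\theta$ as a strong cutpoint.
\item There is a splitting $f^Y\in Y$ which is forced to be defined by $\chi$
over the $\Coll(\om,{<\kappa})$-extension of $Y$.
\item $\Coll(\om,\theta)$ forces over $M[H]$ that there is a full
$(Y,g_Y)$-strategy for $B^Y[g_Y]$.
\end{enumerate}
The set of good candidates is definable over $\her_{\theta^{+4}}^{M[H]}$ from
$\kappa,\lambda$. By Lemmas \ref{lem:selfit} and \ref{lem:splitting},
$M|\Omega^+$ is good. We show that
$t^Y(\kappa,\theta)=t^{Y'}(\kappa,\theta)$ for all good $Y,Y'$. Then
$t^M(\kappa,\theta)$ is definable over $\her_{\theta^{+4}}^{M[H]}$ from
$\kappa,\lambda$. By homogeneity the setting does not fail, which is a
contradiction.

Fix good $Y,Y'$, write $g=g_Y$ and $g'=g_{Y'}$, and work in $V$. Using $g_1$,
code $(Y|\theta,Y'|\theta,H_Y,H_{Y'},g_1)$ by a real $a$. Now $Y|\theta$ and
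$Y'|\theta$ are definable over $\her_\theta^{M[H]}$, which is the universe of
both $(Y|\theta)[H_Y]$ and $(Y'|\theta)[H_{Y'}]$. So $B^Y[g]$ and $B^{Y'}[g']$
can both be reorganized as premice over $a$.

Apply Lemma \ref{lem:comparison}(\ref{item:terminates}) to their segments of
height $\Omega$, and let the resulting trees act on $B^Y$ and $B^{Y'}$.
Composing with the ultrapower maps from (ii), we get non-dropping iteration maps
$i:Y\to\bar Y$ and $i':Y'\to\bar Y'$, from countable iterations, such that
\[ (\bar Y|\Omega)[g]=(\bar Y'|\Omega)[g'] \]
as premice over $a$. Both $\bar Y$ and $\bar Y'$ have height $\Omega^+$. Their
proper segments satisfy condensation, and cofinally many of them project to
$\Omega$. Since $\Omega$ is regular in $V$, Fact \ref{fact:jensen} gives
\[ \bar Y[g]=\bar Y'[g']. \]

In this premouse, both $i(\theta)$ and $i'(\theta)$ are the largest cardinal
below $\Omega$. Both $i(\kappa)$ and $i'(\kappa)$ are the least critical point
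of an extender indexed above that cardinal. So $i(\theta)=i'(\theta)$ and
$i(\kappa)=i'(\kappa)>\theta$. Thus $\bar Y$ and $\bar Y'$ have a common
$\Coll(\om,{<i(\kappa)})$-extension. By homogeneity,
\[ i(f^Y)=i'(f^{Y'})\quad\text{and}\quad
i(t^Y(\kappa,\theta))=i'(t^{Y'}(\kappa,\theta)). \]
The first equation and Lemma \ref{lem:rigid} give
$i\rest\theta=i'\rest\theta$. The second then gives
$t^Y(\kappa,\theta)=t^{Y'}(\kappa,\theta)$, as desired.
\end{proof}

\section{The mantle of tame mice}\label{sec:mantle}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Write $K=\HOD^{M[G]}$. For cardinals $\lambda\geq\kappa$, write $K_\lambda$ for
the $\HOD$ of a $\Coll(\om,\lambda)$-extension of $M$. By homogeneity and
universality of the collapse,
\[ K_{\lambda'}\sub K_\lambda\sub K\sub M\quad\text{for }\lambda\leq\lambda', \]
and $K_\lambda\sub W$ whenever $W$ is a ground of $M$ via a forcing of size
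${\leq\lambda}$.

By Fact \ref{fact:def} and the definability of ground models (see
\cite{geology}), every set in $M[G]$ is ordinal definable from one fixed set of
ordinals. By Vop\v{e}nka's theorem, $M[G]$ is a set generic extension of $K$. So
by the intermediate model theorem, $K$ is a ground of $M$. For these two
theorems see \cite[Chapter 15]{jech}.

It remains to see that $K\sub K_\lambda$ for all $\lambda$. Let $X\in K$ be a
set of ordinals. For all sufficiently large $\lambda$, writing
$\theta=\lambda^{+3}$, the set $X$ is definable from ordinals over
$\her_\theta^{M[G]}$. So $X$ is computed from $t^M(\kappa,\theta)$ and ordinals.

Now $(\kappa,\lambda)$ is a setting of $M$. Indeed, by Fact \ref{fact:def},
$\kappa$ is the critical point of extenders of $M$ with arbitrarily large index.
And if $\mu<\kappa$ were the critical point of an extender with index
${>\theta}$, then $\mu$ would be strong up to $\kappa$, and hence strong. By
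Fact \ref{fact:cond}, $(\kappa,\lambda)$ is also a setting of $M|\theta^{+5}$.
By Lemma \ref{lem:nofail} it does not fail. So
$t^M(\kappa,\theta)\in K_\lambda$, and therefore $X\in K_\lambda$. As the models
$K_\lambda$ decrease, this completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Every ground lies between $K$ and $M$, so it is determined by a complete
subalgebra of one fixed Boolean algebra in $K$. Every ground of $K$ is a ground
of $M$, so $K$ satisfies the Ground Axiom. For large $\lambda$, a
$\Coll(\om,\lambda)$-extension of $M$ is also one of $K$. So
$K=K_\lambda\sub\HOD^K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:characterization}]
By Theorem \ref{tm:main}, we need only consider a tame mouse $M\models\ZFC$ with
no strong cardinal whose mantle $W$ is a ground, and show that $M\sub W$.

For each $\mu$, the indices of the extenders of $M$ with critical point $\mu$
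are bounded. So there are arbitrarily large singular cardinals $\lambda$ such
that $\theta=\lambda^{+3}$ is a strong cutpoint. Fix one which is at least the
size of a forcing leading from $W$ to $M$. Let $\Omega=\theta^+$, and let
$g\sub\Coll(\om,\theta)$ be generic.

No P-construction of $M[g]$ over an optimal premouse of height $\Omega$ is total.
For its output would be a ground of $M[g]$ in which $\Omega$ is inaccessible.
By \cite{ddg} this ground would contain $W$, in which $\Omega=\theta^+$.

So all these constructions halt, and they do so below $\Omega^+$. This passes to
$M|\theta^{+5}$, and to the transitive collapse $\bar M$ of its definable hull.
We keep the notation $\lambda,\theta,\Omega$ for the corresponding cardinals of
$\bar M$. Since $\theta$ is a strong cutpoint, case (b) of Lemma
\ref{lem:dichotomy} never occurs for $\bar M$. So for every $\bar M$-generic
$g$, choosing guided branches is a full $(\bar M,g)$-strategy for $\bar M$.

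Let $H\sub\Coll(\om,\lambda)$ be $\bar M$-generic. In $\bar M[H]$, consider the
candidates $Y$ for which it is forced that there is a full $(Y,g_Y)$-strategy
for $Y$ itself. One of them is $\bar M|\Omega^+$. Let $Y,Y'$ be two of them. By
Lemma \ref{lem:comparison}(\ref{item:terminates}) and Fact \ref{fact:jensen},
there are non-dropping iteration maps $i:Y\to\bar Y$ and $i':Y'\to\bar Y$ into a
common premouse, from iterations of length ${<\Omega}$. Both maps send the least
splitting, in the order of construction, to the same element of $\bar Y$. So
$i\rest\theta=i'\rest\theta$ by Lemma \ref{lem:rigid}. Every element of
$Y|\theta$ or $Y'|\theta$ is definable from an ordinal below $\theta$. Hence
these premice are isomorphic, and so equal.

Thus $\bar M|\theta$ is definable from $\lambda$ over
$\her_{\theta^{+4}}^{\bar M[H]}$. By elementarity, $M|\theta$ is ordinal
definable in the corresponding collapse extension of $M$. That extension is also
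a $\Coll(\om,\lambda)$-extension of $W$, so $M|\theta\in W$. Since $\theta$ was
arbitrarily large, $M\sub W$.
\end{proof}

\section*{Questions}

\begin{enumerate}
\item Let $M$ be a non-tame mouse modelling $\ZFC$, with a strong cardinal above
all of its Woodin cardinals. Does $M$ have a bedrock?

We used tameness in Lemma \ref{lem:dichotomy}, to see that $\delta(\Tt)$ is a
strong cutpoint of $Q$, and in Lemma \ref{lem:selfit}, to see that $\delta(\Tt)$
lies below the image of $\kappa$.

\item Let $M$ be as in Theorem \ref{tm:main}. Is the mantle of $M$ always the
universe of a mouse or a strategy mouse?

By \cite{vm1}, this holds for $M_{\mathrm{sw}}$.
\end{enumerate}

\end{document}
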